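# Symbolic extensions without foliations: a short proof of the Díaz–Fisher theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Fisher proved that a partially hyperbolic diffeomorphism with one-dimensional center is asymptotically $h$-expansive, and so has a principal symbolic extension. We prove $h$-expansiveness using only the mean value theorem, one invariant cone and the pigeonhole principle. The same argument handles $k$ one-dimensional center bundles and bounds the complexity of every small Bowen ball of length $n$ by $Cn^k$. We also give a simpler proof of the companion non-existence theorem.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. A *symbolic extension* of $f$ is a subshift $(Y,\sigma)$ on a finite alphabet, with a continuous surjection $\pi:Y\to M$ such that $\pi\sigma=f\pi$. It is *principal* if $\pi$ preserves the entropy of every invariant measure. Put
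$$\operatorname{dist}_n(y,z)=\max_{0\le j<n}\operatorname{dist}(f^jy,f^jz),\qquad B_n(x,\varepsilon)=\{y:\operatorname{dist}_n(x,y)\le\varepsilon\}.$$
A set is *$(n,\delta)$-separated* if its distinct points satisfy $\operatorname{dist}_n\ge\delta$.

Let $h^*(\varepsilon)$ be the supremum over $x$ of the topological entropy of $f$ on $\bigcap_nB_n(x,\varepsilon)$. The map is *$h$-expansive* if $h^*(\varepsilon)=0$ for some $\varepsilon>0$. It is *asymptotically $h$-expansive* if $h^*(\varepsilon)\to0$ as $\varepsilon\to0$.

The main theorem of Díaz and Fisher [DF] is the following.

**Theorem A.** *Every partially hyperbolic diffeomorphism with a one-dimensional center bundle is asymptotically $h$-expansive, and therefore has a principal symbolic extension.*

As in [DF], "therefore" refers to the general theorem of Boyle, Fiebig and Fiebig [BFF]: an asymptotically $h$-expansive homeomorphism of a compact metric space has a principal symbolic extension.

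### Previous results

Cowieson and Young [CY] had proved $h$-expansiveness for one-dimensional center. Díaz, Fisher, Pacifico and Vieitez [DFPV] extended it to centers with a dominated splitting into line bundles. Liao, Viana and Yang [LVY] proved it for all diffeomorphisms away from homoclinic tangencies.

The proofs in [DF, DFPV, LVY] reduce an infinite Bowen ball to a center curve. They then use the fact that a curve whose iterates have bounded length carries no entropy. In [DF] the reduction uses the strong stable and unstable foliations and compatible choices of center curves. In [DFPV, LVY] it uses the fake foliations of Burns and Wilkinson, together with Bowen's comparison of one-sided and two-sided balls or a refinement of it.

### What is new

We prove the following finite-time estimate directly.

**Theorem 1.** *Let $\Lambda$ be a compact invariant set with a dominated splitting*
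$$T_\Lambda M=E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u,$$
*where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded (either may be zero), and $\dim E_i=1$. There are $\varepsilon,C>0$ such that, for all $x\in\Lambda$, $n\ge1$ and $0<\delta\le1$, every $(n,\delta)$-separated subset of $B_n(x,\varepsilon)$ has at most $Cn^k\delta^{-d}$ points.*

A maximal separated subset of a set spans that set. Hence $f|_\Lambda$ is $h$-expansive and has a principal symbolic extension. The case $\Lambda=M$, $k=1$ gives Theorem A. The general case gives its corollary in [DF] for robustly transitive sets, and the theorem of [DFPV].

The idea is that an orbit segment in a Bowen ball is determined, with a Lipschitz constant independent of its length, by:

- its initial stable coordinate;
- its final unstable coordinate;
- the sum over time of each center coordinate.

The proof uses no invariant manifolds, foliations, center curves, adapted metrics or invariant measures. Invariant cones are classical, and summing over time is suggested by the folklore count of ordered orbits in an interval. To my knowledge, inequality (2) below and the uniform bound in Theorem 1 are new.

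Section 2 is the whole proof. Section 3, which is independent of it, treats the companion Theorem B of [DF].

## 2. Proof of Theorem 1

We may replace $f$ by an iterate $f^m$. Indeed, if $\ell\ge1$ is a Lipschitz constant of $f$, then an $(n,\delta)$-separated subset of $B_n(x,\varepsilon)$ is, for $f^m$, a $(\lceil n/m\rceil,\ell^{-m}\delta)$-separated subset of $B_{\lceil n/m\rceil}(x,\varepsilon)$.

Write $E_0=E^s$ and $E_{k+1}=E^u$. We may thus assume that unit vectors $w,w'$ at the same point of $\Lambda$ satisfy
$$\|Df\,w\|\le\tfrac12\quad(w\in E^s),\qquad \|Df\,w\|\ge2\quad(w\in E^u),$$
$$\|Df\,w\|\le\tfrac12\|Df\,w'\|\quad(w\in E_i,\ w'\in E_l,\ i<l).$$

Let $v^i$ be the component of $v$ in $E_i$, and put $|v|=\sum_{i=0}^{k+1}\|v^i\|$. The splitting is continuous, so this norm is uniformly equivalent to the Riemannian one. Set
$$\theta=\frac1{4k+6},\qquad \eta=\theta\cdot\min\Big\{1,\ \tfrac14\min_{\|w\|=1}\|Df\,w\|\Big\}.$$

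Fix $x\in\Lambda$ and write $x_j=f^jx$. For $1\le i\le k$, orient the line $E_i(x)$ and transport the orientation by $Df^j$ to time $j$. For a vector $v$ at time $j$, let $c^i(v)=\pm\|v^i\|$ be its signed coordinate in this line. Sums over $j$ run from $0$ to $n-1$.

**Lemma 2.** *Suppose that vectors $v_j\in T_{x_j}M$ satisfy*
$$|v_{j+1}-Df\,v_j|\le\eta|v_j|\qquad(0\le j<n-1).\tag{1}$$
*Then*
$$\sum_j|v_j|\ \le\ 4\|v_0^s\|+4\|v_{n-1}^u\|+2\sum_{i=1}^k\Big|\sum_jc^i(v_j)\Big|.\tag{2}$$

*Proof.* Let $V=\sum_j|v_j|$. By (1),
$$\|v^s_{j+1}\|\le\tfrac12\|v_j^s\|+\eta|v_j|,\qquad 2\|v_j^u\|\le\|v^u_{j+1}\|+\eta|v_j|.$$
Summing these inequalities and using $\eta\le\theta$, we get
$$\sum_j\|v_j^s\|\le2\|v_0^s\|+2\theta V,\qquad \sum_j\|v_j^u\|\le2\|v^u_{n-1}\|+\theta V.\tag{3}$$

Now fix $i\in\{1,\dots,k\}$ and write
$$c=c^i,\qquad p(v)=\sum_{l<i}\|v^l\|,\qquad q(v)=\sum_{l>i}\|v^l\|,\qquad \varphi=c+\theta(q-p).$$

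*Claim: if $\varphi(v_j)\ge0$, then $\varphi(v_{j+1})\ge0$.*

Let $a=\|Df|_{E_i(x_j)}\|$. The map $Df$ multiplies $c$ by $a$, multiplies $p$ by at most $a/2$, and multiplies $q$ by at least $2a$. Evaluate $\varphi,c,p,q$ at $v_j$. Since $\varphi\ge0$, we have $|v_j|=|c|+p+q\le\varphi+2(p+q)$. Therefore
$$\varphi(Df\,v_j)\ \ge\ a\varphi+\frac{a\theta}2(p+q)\ \ge\ \frac{a\theta}4|v_j|\ \ge\ \eta|v_j|.$$
The function $\varphi$ is $1$-Lipschitz for $|\cdot|$, so (1) proves the claim.

Consider the first $j$, if there is one, with $|c(v_j)|>\theta|v_j|$. Negating the whole sequence if necessary, assume that $c(v_j)>0$. Then $\varphi(v_j)\ge0$, and by the claim $\varphi$ stays nonnegative from then on. Consequently $c(v_j)\ge-\theta|v_j|$ for *every* $j$. This gives $|c(v_j)|\le c(v_j)+2\theta|v_j|$, and so
$$\sum_j\|v_j^i\|\le\Big|\sum_jc^i(v_j)\Big|+2\theta V.\tag{4}$$

Add (3) and the $k$ inequalities (4). The left sides add up to $V$, and the error terms add up to $(2k+3)\theta V=V/2$. This proves (2). ∎

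*Proof of Theorem 1.* For $z\in\Lambda$, the map $F_z=\exp_{fz}^{-1}\circ f\circ\exp_z$ is $C^1$ near $0\in T_zM$. Moreover $DF_z(w)\to Df(z)$ as $w\to0$, uniformly in $z$. By the mean value theorem there is a small $\varepsilon>0$, independent of $z$, such that
$$|F_z(w)-F_z(w')-Df(w-w')|\le\eta|w-w'|\qquad\text{for }\|w\|,\|w'\|\le\varepsilon.\tag{5}$$

For $y\in B_n(x,\varepsilon)$ put $\xi_j(y)=\exp_{x_j}^{-1}(f^jy)$ and
$$\Psi(y)=\Big(\xi_0(y)^s,\ \sum_jc^1(\xi_j(y)),\ \dots,\ \sum_jc^k(\xi_j(y)),\ \xi_{n-1}(y)^u\Big).$$
In orthonormal coordinates, $\Psi$ takes values in a box in $\mathbb R^d$ with $k$ sides of length $O(n)$ and $d-k$ sides of length $O(1)$.

If $y,y'\in B_n(x,\varepsilon)$, then by (5) the vectors $v_j=\xi_j(y)-\xi_j(y')$ satisfy (1). Lemma 2 gives
$$\operatorname{dist}_n(y,y')\le C_1\|\Psi(y)-\Psi(y')\|.$$
All these constants are independent of $x$ and $n$. Cover the box by $O(n^k\delta^{-d})$ cubes of diameter less than $\delta/C_1$. At most one point of an $(n,\delta)$-separated set is mapped into each cube. ∎

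This completes the proof of Theorem A.

**Remark.** For $k=1$, linear growth in $n$ cannot be improved. Take the product of an Anosov diffeomorphism with a circle diffeomorphism $g$ that is $C^1$-close to the identity and has arbitrarily short invariant intervals containing a non-fixed point $t$. The points $t,g^{-1}t,\dots,g^{-(n-1)}t$ stay in such an interval and are $(n,|gt-t|)$-separated.

## 3. The companion non-existence theorem

For an open set $U\subset M$, let $\Lambda_f=\bigcap_{n\in\mathbb Z}f^n(\overline U)$.

**Theorem B** [DF]. *Let $\mathcal U\subset\operatorname{Diff}^1(M)$ be open. Suppose that for every $f\in\mathcal U$ the set $\Lambda_f$ is transitive and contained in $U$, and that its finest dominated splitting has a bundle of dimension at least $2$ that is neither uniformly contracted nor uniformly expanded. Then a generic $f\in\mathcal U$ has no symbolic extension.*

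The set $\mathcal T_2^{nh}(U)$ of [DF] is such a $\mathcal U$. Arbieto, Armijo, Catalan and Senos [AACS] extended the result to homoclinic classes.

Like these authors, we follow the strategy of Downarowicz and Newhouse [DN]: tangencies produce small horseshoes with entropy bounded below, and this can be repeated at their periodic orbits. We simplify it in two ways.

- A word count (Lemma 3) replaces the theory of entropy structures and essential partitions.
- The horseshoes come from shadowing (Lemma 5), with no linearization or reduction to a surface.

We use textbook facts about hyperbolic sets [KH], the entropy of subshifts [W] and dominated splittings [BDV, Appendix B]. We also use Franks' lemma [F]: a uniformly small change of $Df$ on a finite set $S$ is realized by a $C^1$-small perturbation that equals $f$ on $S$ and outside any given neighborhood of $S$. The genericity theorems needed to find an initial saddle are stated in §3.4.

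Let $\chi>0$. Call a compact hyperbolic set *$\chi$-hyperbolic* if, for some $n$, both $\|Df^n|_{E^s}\|$ and $\|Df^{-n}|_{E^u}\|$ are less than $e^{-\chi n}$ on it. A *$(\chi,\tau)$-horseshoe at* a periodic orbit $O$ is a transitive $\chi$-hyperbolic set $K\supset O$ such that:

- **(H1)** $\limsup_n\frac1n\log\#\operatorname{Fix}(f^n|_K)\ge\chi/5$;
- **(H2)** $\int\operatorname{dist}(\cdot,O)\,d\mu<\tau$ for every invariant probability $\mu$ on $K$.

By the persistence of hyperbolic sets, having such a horseshoe at the continuation of $O$ is a $C^1$-open condition.

### 3.1. The obstruction

**Lemma 3.** *Fix $\chi>0$ and a nonempty family $\mathcal P$ of periodic orbits. Suppose that for all $O\in\mathcal P$ and $\tau>0$ there is a $(\chi,\tau)$-horseshoe at $O$ whose periodic orbits all belong to $\mathcal P$. Then $f$ has no symbolic extension.*

*Proof.* Suppose that $\pi:Y\to M$ is one. For a compact invariant set $K$, let $h(K)$ be the entropy of the subshift $\pi^{-1}K$. By submultiplicativity, this subshift has at least $e^{nh(K)}$ words of each length $n$. Let $h_0=\inf_{O\in\mathcal P}h(O)$, which is finite and nonnegative.

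Let $K$ be one of the given horseshoes. Since $f|_K$ is expansive and $\pi$ is uniformly continuous, there is $m$ with the following property for all $n$: two sequences that agree on $[-m,n+m)$ and project into $\operatorname{Fix}(f^n|_K)$ have the same projection. Thus the preimages of distinct orbits in $\operatorname{Fix}(f^n|_K)$ share no word of length $n+2m$. It follows that $\pi^{-1}K$ has at least $\frac1n\#\operatorname{Fix}(f^n|_K)\,e^{nh_0}$ words of that length. By (H1),
$$h(K)\ge h_0+\chi/5.$$

Fix $O\in\mathcal P$ and take such horseshoes $K_\tau$ at $O$ with $\tau\to0$. Let $\nu_\tau$ be a measure of maximal entropy on $\pi^{-1}K_\tau$. By (H2), every weak limit of the $\nu_\tau$ is carried by $\pi^{-1}O$. Measure entropy is upper semicontinuous on a subshift, so $h(O)\ge h_0+\chi/5$. Taking the infimum over $O$ gives a contradiction. ∎

### 3.2. Creating a tangency

The *index* of a hyperbolic periodic orbit $O$ is its stable dimension. Its *homoclinic class* $H(O)$ is the closure of the transverse intersections of $W^s(O)$ and $W^u(O)$. Call a saddle $O$ *undominated* if $H(O)$ has no dominated splitting $E\oplus F$ with $\dim E$ equal to the index of $O$.

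The next statement is due to Gourmelon [G]. We prove it by Mañé's device for interchanging directions (see [BV]).

**Lemma 4.** *If $O$ is undominated, then an arbitrarily $C^1$-small perturbation, equal to $f$ near $O$, has a homoclinic tangency associated with $O$.*

*Proof.* Fix a small $\alpha>0$. Put $t_j=\alpha(1+\alpha^2)^j$ and choose $n$ with $\alpha t_n\ge2$. Dominated splittings extend to closures. So there are a transverse homoclinic point $x\notin O$ and unit vectors $s\in T_xW^s(O)$ and $u\in T_xW^u(O)$ whose iterates $s_j=Df^js$ and $u_j=Df^ju$ satisfy $\|u_{n+1}\|<2\|s_{n+1}\|$.

We construct lines $\ell_j\subset T_{f^jx}M$, equal to $\mathbb Ru_j$ for $j\ll0$ and to $\mathbb Rs_j$ for $j\gg0$, such that
$$\sin\angle(Df\,\ell_{j-1},\ell_j)\le\alpha\quad\text{for all }j.\tag{6}$$

If $\sin\angle(u_j,s_j)\le\alpha$ for some $j$, switch from one line to the other at that time. Otherwise take $\ell_j=\mathbb Ru_j$ for $j<0$, $\ell_j=\mathbb R(u_j+t_js_j)$ for $0\le j\le n$, and $\ell_j=\mathbb Rs_j$ for $j>n$. Then (6) follows from $\sin\angle(w,w+w')\le\|w'\|/\|w\|$:

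- at $j=0$, because $t_0=\alpha$;
- for $0<j\le n$, because $\|u_j+t_{j-1}s_j\|\ge\alpha t_{j-1}\|s_j\|$ and $t_j-t_{j-1}=\alpha^2t_{j-1}$;
- at $j=n+1$, because $\|u_{n+1}\|\le\alpha t_n\|s_{n+1}\|$.

By Franks' lemma, compose $Df$ with small rotations at finitely many points of the orbit of $x$, so that the family $(\ell_j)$ becomes invariant. These points are isolated in the closure of that orbit. So we can keep the orbit of $x$, and keep $f$ near $O$. Vectors of $\ell_0$ now tend to zero in both time directions, so $\ell_0$ is tangent to both $W^s(O)$ and $W^u(O)$. ∎

### 3.3. Creating a horseshoe

The following is a variant of Newhouse's construction [N].

**Lemma 5.** *Let $O$ be a $\chi$-hyperbolic periodic orbit with a homoclinic tangency, and let $\tau>0$. Then an arbitrarily $C^1$-small perturbation, equal to $f$ near $O$, has a $(\chi,\tau)$-horseshoe at $O$.*

*Proof.* Choose $\chi'>\chi$ such that $O$ is $\chi'$-hyperbolic. Let $x$ be the tangency point and let $X=O\cup\{f^jx:j\in\mathbb Z\}$. Cover $X$ by finitely many disjoint charts and work in these coordinates, with $x=0$. Let $\beta$ be a bump function supported in the open unit ball and equal to $1$ on the ball of radius $1/2$.

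*Step 1: an arc of homoclinic points.* Take $C^1$ arcs $\gamma^s\subset W^s(O)$ and $\gamma^u\subset W^u(O)$ tangent to each other at $x$. After rotating the chart, parametrize both by the first coordinate $y_1$. The maps
$$y\mapsto y+\beta(y/r)\big(\gamma^s(y_1)-\gamma^u(y_1)\big)$$
tend to the identity in $C^1$ as $r\to0$, and they send $\gamma^u(t)$ to $\gamma^s(t)$ for small $t$. Compose $f$ on the left with one of them, and call the result $f$ again.

Since $x$ is isolated in $X$, the set $X$ is unchanged, and a short piece $\gamma$ of $\gamma^s$ now lies in both invariant manifolds. In particular,
$$\lim_{t\to0}\,\sup_{j\in\mathbb Z}\operatorname{dist}(f^j\gamma(t),f^jx)=0,\qquad \operatorname{dist}(f^j\gamma(t),O)\le Ce^{-\chi'|j|}.\tag{7}$$

*Step 2: a hyperbolic model.* Fix a matrix $L$ close to $I$ such that $L(T_xW^u(O))\oplus T_xW^s(O)=\mathbb R^d$. Put
$$\psi_{z,R}(y)=y+\beta\big((y-z)/R\big)(L-I)(y-z).$$
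These maps are $O(\|L-I\|)$-close to the identity in $C^1$, uniformly in small $z$ and $R$.

For small $r$, the point $x$ is a transverse homoclinic point of $f_*=\psi_{0,r}\circ f$. So $X$ is a hyperbolic set of $f_*$. It is $\chi'$-hyperbolic, because its orbits spend a bounded time outside any neighborhood of $O$. Choose continuous adapted norms $|v|_y=\max(|v^s|_y,|v^u|_y)$, $y\in X$, in which $Df_*|_{E^s}$ and $Df_*^{-1}|_{E^u}$ have norm at most $\lambda=e^{-\chi'}$.

*Step 3: many copies of the model.* Let $N$ be large. All asymptotic notation below refers to $N\to\infty$ and is uniform in the other variables. Put
$$R=N^{-2},\qquad x_i=\gamma(3iR)\quad(1\le i\le N),\qquad g=\psi_{x_1,R}\circ\dots\circ\psi_{x_N,R}\circ f.$$
The balls $B(x_i,R)$ are disjoint and converge to $x$. So $g$ is $O(\|L-I\|)$-close to $f$ and equals $f$ near $O$. By (7), the $f$-orbits of the $x_i$ are also $g$-orbits.

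Fix $p\in O$. Choose integers $a,b=\chi^{-1}\log(1/R)+O(1)$ such that $p$ is the point of $O$ nearest to both $f^{-a}x$ and $f^bx$. By (7), all the points $f^{-a}x_i$ and $f^bx_i$ lie within $O(R^{\chi'/\chi})=o(R)$ of $p$.

Consider the $N$ *long blocks* $(f^jx_i)_{-a\le j<b}$, of length
$$T=a+b=(4/\chi)\log N+O(1),$$
and one *short block* that runs once around $O$ starting at $p$. Every bi-infinite concatenation $(z_j)$ of blocks is a pseudo-orbit of $g$ with jumps $o(R)$.

*Step 4: shadowing.* Let $(y_j)\subset X$ be the same concatenation with each $x_i$ replaced by $x$. By (7), $z_j-y_j=o(1)$. Let $\Delta_j=\{\xi:|\xi|_{y_j}\le\kappa R\}$, where $\kappa>0$ is independent of $N$ and so small that
$$z_j+\Delta_j\subset B(z_j,R),\qquad f(z_j+\Delta_j)\subset B(fz_j,R/2).$$
On $z_j+\Delta_j$ we have $Dg=L\,Df$ if $fy_j=x$, and $Dg=Df$ otherwise. In both cases $Dg=Df_*(y_j)+o(1)$.

The points $fy_j$ and $y_{j+1}$ are either equal or both $o(1)$-close to $p$. Let $A_j$ be the block-diagonal part of $Df_*(y_j)$ with respect to the splittings at $y_j$ and $y_{j+1}$. Then $A_j=Df_*(y_j)+o(1)$, and both $A_j|_{E^s}$ and $A_j^{-1}|_{E^u}$ have norm at most $\lambda+o(1)$. Hence on $\Delta_j$,
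$$g(z_j+\xi)=z_{j+1}+A_j\xi+\rho_j(\xi),\qquad \rho_j(0)=o(R),\quad D\rho_j=o(1).$$
The sequence $(z_j+\xi_j)$ is a $g$-orbit exactly when, for all $j$,
$$\xi_j^s=A_{j-1}\xi_{j-1}^s+\rho_{j-1}(\xi_{j-1})^s,\qquad \xi_j^u=A_j^{-1}\big(\xi_{j+1}^u-\rho_j(\xi_j)^u\big).$$
The right sides define a $(\lambda+o(1))$-contraction of $\prod_j\Delta_j$ into itself, in the supremum norm. So there is exactly one solution.

Let $K$ be the union of the resulting orbits. The concatenations form an irreducible subshift of finite type, and by uniqueness $K$ is a continuous factor of it. Thus $K$ is compact and transitive, and it contains $O$. Along its orbits $Dg=A_j+o(1)$, and $\lambda<e^{-\chi}$, so $K$ is $\chi$-hyperbolic by the cone criterion.

The balls $B(x_i,R)$ are disjoint, so periodic concatenations of $q$ long blocks give $N^q$ distinct fixed points of $g^{qT}$. Since $(\log N)/T\to\chi/4$, (H1) holds. By (7), the average distance to $O$ along the shadow of any block is $O(1/T)+O(R)$. This gives (H2). ∎

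### 3.4. Proof of Theorem B

The following properties hold for a generic $f\in\operatorname{Diff}^1(M)$.

- **(G1)** All periodic orbits are hyperbolic (Kupka–Smale), and the chain recurrence class of a periodic orbit equals its homoclinic class [BC].
- **(G2)** The indices of the periodic orbits in a homoclinic class form an interval of integers [ABCDW].
- **(G3)** For every ergodic measure $\mu$, there are periodic orbits that converge to $\operatorname{supp}\mu$ in the Hausdorff metric and whose Lyapunov exponents converge to those of $\mu$ [ABC, Theorem 3.8].

We use them only to find a saddle of suitable index, a fact that [DF] also takes from the literature.

By second countability, countably many local continuations $g\mapsto O_g$ account for all hyperbolic periodic orbits of all diffeomorphisms. Consider the following countable family of open sets:

1. for each of these continuations and all rational $\chi,\tau>0$, the set of $g$ with a $(\chi,\tau)$-horseshoe at $O_g$;
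2. for each $i$, the set of $g$ with a hyperbolic periodic orbit in $U$ of index at most $i$, and likewise with index at least $i$.

The boundary of an open set is closed and nowhere dense. So a generic $f$ belongs to each of these sets whenever it belongs to its closure. Fix such an $f\in\mathcal U$ that also satisfies (G1)–(G3).

*There is an undominated saddle.* Let $E$ be the bundle in the hypothesis. Let $a$ be the total dimension of the bundles preceding it, and let $b=a+\dim E\ge a+2$.

The number $\lim_n\frac1n\log\max_{\Lambda_f}\|Df^n|_E\|$ is nonnegative, since $E$ is not uniformly contracted. It equals the supremum, over ergodic measures on $\Lambda_f$, of the top Lyapunov exponent along $E$ [S]. By (G3), there are therefore periodic orbits in $U$ whose $b$-th smallest exponent exceeds any given negative number. By Franks' lemma, multiply the derivative along such an orbit by a scalar close to $1$, making it hyperbolic of index at most $b-1$.

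By the choice of $f$, the map $f$ itself has a periodic orbit in $U$, hence in $\Lambda_f$, of index at most $b-1$. Symmetrically, it has one of index at least $a+1$.

The transitive set $\Lambda_f$ lies in one chain recurrence class. By (G1) and (G2), this class is $H(O_0)$ for a saddle $O_0$ with index strictly between $a$ and $b$. A dominated splitting of that index would restrict to $\Lambda_f$ and split $E$, which is impossible. So $O_0$ is undominated.

*There is no symbolic extension.* Choose a rational $\chi>0$ such that $O_0$ is $\chi$-hyperbolic. Let $\mathcal P$ be the family of all undominated $\chi$-hyperbolic saddles of $f$.

Take $O\in\mathcal P$ and a rational $\tau>0$. By Lemmas 4 and 5, $f$ is a limit of diffeomorphisms with a $(\chi,\tau)$-horseshoe at $O$. Hence $f$ has one too. This horseshoe is transitive and $\chi$-hyperbolic, so its periodic orbits are $\chi$-hyperbolic and homoclinically related to $O$. They therefore have the same index and homoclinic class as $O$, and belong to $\mathcal P$. Lemma 3 finishes the proof. ∎
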